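# A greedy proof of the Treewidth Reduction Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Treewidth Reduction Theorem of Marx, O'Sullivan and Razgon says that all minimal separators of size at most $k$ between vertices of a terminal set $S$ can be preserved in a graph whose treewidth is bounded in terms of $k$ and $|S|$. We prove it with a four-line greedy algorithm and four short lemmas about paths. The only outside fact in the proof is that a minimum vertex cut can be found in polynomial time. The proof also lowers the treewidth bound from $|S|^2\,2^{O(k^2)}$ to $k!\,|S|+k$.

## 1. Introduction

Graphs are finite, simple and undirected. We identify a component with its vertex set. We write $N(D)$ for the set of vertices outside $D$ with a neighbour in $D$. For distinct vertices $s,t$, an *$s$–$t$ separator* is a set $K\subseteq V(G)\setminus\{s,t\}$ meeting every $s$–$t$ path. *Minimal* always means inclusion-minimal.

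**Theorem (Treewidth Reduction).** Let $G$ be a graph on $n$ vertices, let $S\subseteq V(G)$, and let $k\ge 0$ be an integer. Let $C$ be the union of all minimal $s$–$t$ separators of size at most $k$, over all distinct $s,t\in S$. In time polynomial in $n$ and $k$, one can compute a graph $G^*$ such that:

1. $C\cup S\subseteq V(G^*)$.
2. For all distinct $s,t\in S$, a set $K\subseteq V(G^*)$ with $|K|\le k$ is a minimal $s$–$t$ separator of $G^*$ if and only if $K\subseteq C\cup S$ and $K$ is a minimal $s$–$t$ separator of $G$.
3. The treewidth of $G^*$ is at most $k!\,|S|+k$.
4. $G^*[K]=G[K]$ for every $K\subseteq C$.

### Previous work

Marx, O'Sullivan and Razgon [1] proved this theorem with a bound $h(k,|S|)$ in (3) and a running time that is fixed-parameter tractable in $k$ and $|S|$. Their journal version [2] streamlines the proof and achieves linear time for fixed $k$ and $|S|$. Their method gives $h(k,|S|)=|S|^2\,2^{O(k^2)}$.

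The proof in [2] is the simplest we know of. Later variants follow the same scheme, including that of van Bevern, Feldmann, Sorge and Suchý [3] and the 2026 edge version of Galby, Sharma and van der Steenhoven [4]. The scheme has four steps.

- Cover all *minimum* $s$–$t$ separators by a nested chain, using submodular uncrossing [1] or the structure of a residual network [2].
- For each layer of the chain and each pair of disjoint subsets of its boundary, form a contracted auxiliary graph.
- Show that a minimal separator induces, in some auxiliary graph, a minimal separator of smaller *excess* (size minus the minimum size), and induct on the excess.
- Bound the treewidth of the torso of the union of all the resulting sets, using balanced separators [1] or the Seymour–Thomas bramble theorem [2].

### What is new

Our proof needs none of these four steps. It treats all terminals at once, and it inducts on the size of a cut rather than on its excess.

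In each of $k$ rounds, we delete arbitrary small cuts until every small cut has been hit or split between components. What survives of a cut inside a component is then covered by strictly smaller cuts of that component, so after $k$ rounds nothing survives. The treewidth bound comes from one observation: greedily chosen cuts with a common end are automatically nested. As a result, a round with cuts of size at most $j$ multiplies the number of neighbours of a component by at most $j$.

To our knowledge, both this proof and the bound in (3) are new. We do not reprove the intermediate excess-dependent bound of [1, 2]. It is not part of the theorem, and it is better than ours when the excess is small.

Section 2 is the entire proof. The two appendices are not needed for it. Appendix A shows that the linear running time of [2] can be kept, and Appendix B gives a lower bound on the treewidth.

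### Credit for ideas

The plan of cutting the graph along non-crossing separators and continuing inside the pieces comes from [1], as does the gadget that defines $G^*$ in Section 2.5. Maximal non-crossing families of minimal separators are classical in the theory of triangulations [5]. Growing a tree decomposition one separator at a time is standard [6]. A loop that repeatedly separates two neighbours of a component is used, for a different purpose, in [7].

## 2. The proof

### 2.1 Cuts of a vertex set

Let $D\subseteq V(G)$, and let $a,b$ be distinct vertices outside $D$. An $a$–$b$ path goes *through $D$* if it has at least one internal vertex and all its internal vertices lie in $D$.

An *$a$–$b$ cut of $D$* is a nonempty set $K\subseteq D$ that is minimal among all subsets of $D$ meeting every $a$–$b$ path through $D$. A cut always comes with a specified pair $a,b$, called its *ends*.

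By minimality, every $v\in K$ has a *private path*: an $a$–$b$ path through $D$ that meets $K$ only in $v$. In particular, the ends lie in $N(D)$. A nonempty minimal $s$–$t$ separator is an $s$–$t$ cut of $V(G)\setminus\{s,t\}$.

**Lemma 1.** Let $K$ be a cut of $D$, let $U\subseteq D$, and let $v\in K\cap U$. Then $v$ lies in a cut of $U$ that is contained in $K\cap U$.

*Proof.* Let $a,b$ be the ends of $K$, and let $P$ be a private path of $v$. Follow $P$ from $v$ in both directions until it first leaves $U$, at $x$ towards $a$ and at $y$ towards $b$. The segments $aPx$ and $yPb$ avoid $K$.

Suppose that some $x$–$y$ path through $U$ avoids $K$. Together with these two segments it forms a walk, and this walk contains an $a$–$b$ path through $D$ avoiding $K$. That is impossible, so $K\cap U$ meets every $x$–$y$ path through $U$. Take a minimal subset of $K\cap U$ with this property. It contains $v$, because $xPy$ meets $K$ only in $v$. ∎

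### 2.2 The algorithm

```
X := S
for j = k, k−1, ..., 1:                                   (round j)
    for each component D of G − X at the start of this round:
        while some component U ⊆ D of G − X contains a cut K of D
              with |K| ≤ j:   X := X ∪ K
```

The set $D$ stays fixed during its while loop, while $X$ grows and the components $U$ shrink. Note that $K$ is required to be a cut of $D$, not of $U$. All choices are arbitrary.

To test the loop condition, try every $U$ and every pair of distinct $a,b\in N(D)$. Take $G[D\cup\{a,b\}]$ without the edge $ab$, and compute a minimum $a$–$b$ vertex cut in which only vertices of $U$ may be deleted. If such a set exists, it is minimal, and it is nonempty because $D$ is connected. Hence it is a smallest $a$–$b$ cut of $D$ inside $U$.

At most $n$ tests succeed and at most $kn$ fail, so the running time is polynomial in $n$ and $k$.

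### 2.3 Every small minimal separator is collected

**Lemma 2.** When the algorithm ends, $C\subseteq X$.

*Proof.* Suppose that $v\in C$ never enters $X$. Let $D_j$ be the component of $G-X$ containing $v$ at the start of round $j$, and let $D_0$ be that component at the end. We show, for $j=k,k-1,\dots,0$, that $v$ lies in a cut of $D_j$ of size at most $j$. For $j=0$ this is a contradiction.

For $j=k$, apply Lemma 1 to a minimal $s$–$t$ separator witnessing $v\in C$, with $D=V(G)\setminus\{s,t\}$ and $U=D_k$.

Now let $j\ge1$, and let $K\ni v$ be a cut of $D_j$ of size at most $j$. Then $K\not\subseteq D_{j-1}$, since otherwise the while loop for $D_j$ would not have stopped. So $|K\cap D_{j-1}|\le j-1$, and Lemma 1 gives the required cut of $D_{j-1}$. ∎

### 2.4 Components have few neighbours

Fix a round $j$ and one of its sets $D$. Call a cut *chosen* if it has so far been added to $X$ by the while loop for this $j$ and $D$.

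For a cut $K$ of $D$ with an end $a$, let $R_a(K)$ be the set of vertices of $D\setminus K$ reachable from $a$ in $G[(D\setminus K)\cup\{a\}]$. Two facts are immediate:

- A connected subset of $D\setminus K$ is either contained in $R_a(K)$ or disjoint from it.
- If $b$ is the other end of $K$, then $R_a(K)\cap R_b(K)=\emptyset$.

**Lemma 3.** If two distinct chosen cuts $K,K'$ have a common end $a$, then $K'\subseteq R_a(K)$ or $K\subseteq R_a(K')$.

*Proof.* Say $K$ was chosen first, and let $U$ be the component that contained $K'$ when $K'$ was chosen. Then $U$ is a connected subset of $D\setminus K$. If $U\subseteq R_a(K)$, we are done.

Otherwise $U$ is disjoint from $R_a(K)$. For each $v\in K$, the part of its private path from $a$ to $v$ lies in $\{a\}\cup R_a(K)\cup\{v\}$. It therefore avoids $U$, and hence $K'$. Thus $v\in R_a(K')$. ∎

**Lemma 4.** Throughout round $j$, every component $U\subseteq D$ of $G-X$ satisfies $|N(U)|\le j\,|N(D)|$.

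*Proof.* The set $N(U)$ is covered by the following sets, each of size at most $j$. We charge each of them to a vertex of $N(D)$.

- Each singleton $\{a\}$ with $a\in N(U)\cap N(D)$ is charged to $a$.
- Each chosen cut $K$ that meets $N(U)$ is charged to an end $a$ of $K$ with $U\cap R_a(K)=\emptyset$. Such an end exists by the two facts above.

It suffices to show that no vertex $a$ is charged twice. If a cut $K$ is charged to $a$, then $a$ has no neighbour in $U$, so $\{a\}$ is not on the list.

Suppose that two cuts $K,K'$ are charged to $a$. By Lemma 3 we may assume $K\subseteq R_a(K')$. Some vertex of $K$ has a neighbour in $U$, and $U$ avoids $K'$, so this neighbour also lies in $R_a(K')$. This contradicts $U\cap R_a(K')=\emptyset$. ∎

Initially, every component of $G-X$ has at most $|S|$ neighbours. Applying Lemma 4 round by round shows that, at all times,

$$|N(U)|\le k!\,|S|\qquad\text{for every component $U$ of $G-X$.}\tag{$*$}$$

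### 2.5 The graph $G^*$

Start from $G[X]$, where $X$ is the final set. Consider each nonadjacent pair $u,v\in X$ such that $u,v\in N(U)$ for some component $U$ of $G-X$. For each such pair, add $k+1$ new vertices adjacent to exactly $u$ and $v$. The result is $G^*$.

**Properties (1) and (4).** These hold because $C\cup S\subseteq X$ by Lemma 2, and $G^*[X]=G[X]$.

**Property (3).** During the algorithm, we maintain a tree decomposition of $G[X]$ in which, for every component $U$ of $G-X$, some bag contains $N(U)$.

Start with the single bag $S$. When $K\subseteq U$ is added to $X$, attach the new bag $N(U)\cup K$ to a bag containing $N(U)$. The new bag contains every new edge of $G[X]$ and the neighbourhood of every new component, so the invariant is kept. By $(*)$, every bag has size at most $k!\,|S|+k$.

Finally, for each new vertex $z$ of $G^*$, with neighbours $u$ and $v$, attach the bag $\{u,v,z\}$ to a bag containing $u$ and $v$. This raises the maximum bag size by at most one. So $G^*$ has treewidth at most $k!\,|S|+k$.

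**Property (2).** For $K\subseteq X\setminus\{s,t\}$, the vertices $s$ and $t$ are connected in $G-K$ if and only if they are connected in $G^*-K$. Indeed, a $u$–$v$ path through a component of $G-X$ can be replaced by the edge $uv$ or by a path through a new vertex. Conversely, a path through a new vertex can be replaced by a path through a component of $G-X$. Hence $G$ and $G^*$ have the same $s$–$t$ separators inside $X$, and therefore the same minimal ones.

Every minimal $s$–$t$ separator of $G$ of size at most $k$ lies in $C\subseteq X$. It remains to show that every minimal $s$–$t$ separator $K$ of $G^*$ of size at most $k$ also lies in $X$.

Suppose that $K$ contains a new vertex $z$. By minimality, some $s$–$t$ path in $G^*$ meets $K$ only in $z$. Of the $k+1$ new vertices added for the same pair as $z$, one is outside $K$. Substituting it for $z$ gives an $s$–$t$ walk avoiding $K$, a contradiction.

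This completes the proof of the theorem. ∎

## Appendix A. Linear time

The theorem of [1] asks only for fixed-parameter tractability. Here we show that the linear running time of [2] can also be kept, by adding cuts in batches. We use the residual description of minimum cuts [8] and successive closest cuts, as in [9].

**Proposition.** Let $G$ have $m$ edges, let $k\ge1$ and $S\neq\emptyset$, and put $w=k!\,|S|$. A graph $G^*$ satisfying (1)–(4) can be computed in time $O(k^3w^2(n+m))$.

*Proof.* Replace the while loop for $j$ and $D$ by $j$ *passes* for each pair of distinct $a,b\in N(D)$.

A pass treats each component $U\subseteq D$ of $G-X$, taken at the start of the pass, that contains an $a$–$b$ cut of $D$ of size at most $j$. Let $\lambda$ be the least size of such a cut in $U$. The pass adds to $X$ disjoint $a$–$b$ cuts $K_1,\dots,K_q\subseteq U$ of $D$, each of size $\lambda$, such that:

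- (i) $K_i\subseteq R_a(K_{i'})$ and $K_{i'}\subseteq R_b(K_i)$ whenever $i<i'$.
- (ii) Every $a$–$b$ cut of $D$ of size $\lambda$ inside $U$ meets some $K_i$.

*Correctness.* By (ii) and induction on $p$, after $p$ passes no component contains an $a$–$b$ cut of $D$ of size at most $p$. So the stopping condition of the original loop holds once all pairs have been treated, and Lemma 2 remains valid.

Lemma 3 holds for two cuts of one batch by (i). For cuts of different batches its proof is unchanged, since the later cut lies in a connected subset of $D$ avoiding the earlier one. Lemma 4 follows as before.

In Section 2.5, a cut $K$ may now meet several current components $U'$. We attach one bag $N(U')\cup(K\cap U')$ for each of them.

*Setting up a pass.* Let $H$ be the connected graph $G[D\cup\{a,b\}]$ without the edge $ab$. For each $U$, obtain $H_U$ from $H$ by contracting every component of $H-U$ to a vertex.

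All the graphs $H_U$ can be built together in time linear in the size of $H$. To do so, contract each $U$ in $H$ to a vertex $u$, and compute the blocks of the resulting graph [10]. Two edges leaving $U$ lead to the same component of $H-U$ exactly when their images lie in the same block. The component containing $a$ is identified by the parent of $u$ in a spanning tree rooted at $a$, and likewise for $b$. If these two components coincide, then $U$ contains no $a$–$b$ cut. Otherwise we keep the names $a,b$ for their images in $H_U$.

*Finding a batch.* Turn $H_U$ into a network. Each $v\in U$ becomes an arc $v^-v^+$ of capacity one. For a contracted vertex $x$, put $x^-=x^+=x$. Each edge $xy$ becomes two arcs $x^+y^-$ and $y^+x^-$ of infinite capacity.

At most $j+1$ augmenting-path searches either show that $U$ can be skipped or find a maximum $a$–$b$ flow, of value $\lambda$. Call a set of nodes *closed* if it contains $a$ and no residual arc leaves it. By the max-flow min-cut theorem, the $a$–$b$ cuts of $D$ of size $\lambda$ inside $U$ are exactly the sets

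$$K(Y)=\{v\in U: v^-\in Y,\ v^+\notin Y\},\qquad Y\text{ closed},\ b\notin Y.$$

Let $Y_1$ be the smallest closed set. While $b\notin Y_i$, put $K_i=K(Y_i)$, and let $Y_{i+1}$ be the smallest closed set containing $Y_i\cup\{v^+:v\in K_i\}$. The sets $K_i$ are disjoint, and one continued search of the residual network finds them all in linear time.

Each of the $\lambda$ flow paths leaves each of $Y_1,\dots,Y_q$ exactly once. So it meets $K_1,\dots,K_q$ once each, in this order. These paths cover every $K_i$, which gives (i).

For (ii), suppose that $Y$ is closed, $b\notin Y$, and $K(Y)$ misses every $K_i$. Then $Y_1\subseteq Y$, and $Y_i\subseteq Y$ implies $Y_{i+1}\subseteq Y$. Hence $b\in Y_{q+1}\subseteq Y$, a contradiction.

*Total time.* A pass costs $O(k)$ times the number of vertices in $D$ plus edges incident with $D$. Each $D$ receives at most $kw^2$ passes, the sets $D$ of one round are disjoint, and there are $k$ rounds. Finally, the at most $w^2n$ pairs used to build $G^*$ can be listed, and radix sorting removes duplicates and adjacent pairs. Building $G^*$ thus takes time $O(kw^2n+m)$. ∎

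## Appendix B. A lower bound

A hypercube example in [1] shows that the treewidth bound cannot be polynomial in $k$. The following example shows that, for $k,|S|\ge2$, no bound below $2^{k-1}|S|-1$ is possible.

Take disjoint complete binary trees of depth $k-1$, one rooted at each terminal, and turn the set of all their leaves into a clique. Let $v$ be a leaf of the tree rooted at $s$, and let $t$ be another terminal. Let $K$ consist of $v$ and the siblings of the $k-1$ non-root vertices on the tree path from $s$ to $v$.

Then $K$ is an $s$–$t$ separator of size $k$. It is minimal: for any $u\in K$, we can descend from $s$ through $u$ to a leaf, cross the clique, and climb to $t$, meeting $K$ only in $u$.

So $C$ contains a clique on $2^{k-1}|S|$ vertices, and by (4) so does $G^*$. The linear dependence on $|S|$ in (3) is therefore optimal, and the dependence on $k$ is optimal up to a factor $O(\log k)$ in the exponent.

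## References

[1] D. Marx, B. O'Sullivan, I. Razgon. Treewidth reduction for constrained separation and bipartization problems. *STACS 2010*, 561–572. arXiv:0902.3780.

[2] D. Marx, B. O'Sullivan, I. Razgon. Finding small separators in linear time via treewidth reduction. *ACM Transactions on Algorithms* 9(4), 2013. arXiv:1110.4765.

[3] R. van Bevern, A. E. Feldmann, M. Sorge, O. Suchý. On the parameterized complexity of computing balanced partitions in graphs. arXiv:1312.7014.

[4] E. Galby, R. Sharma, B. van der Steenhoven. Tractability of hard digraph cut problems on Eulerian instances: treewidth reduction and reducing CMSO to unbreakable Eulerian instances. arXiv:2610.16869, 2026.

[5] A. Parra, P. Scheffler. Characterizations and algorithmic applications of chordal graph embeddings. *Discrete Applied Mathematics* 79, 1997.

[6] N. Robertson, P. D. Seymour. Graph minors XIII: The disjoint paths problem. *Journal of Combinatorial Theory, Series B* 63, 1995.

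[7] D. Marx, Mi. Pilipczuk, K. Węgrzycki. Weighted treewidth on minor-free graphs: combinatorics and approximation. arXiv:2612.17200, 2026.

[8] J.-C. Picard, M. Queyranne. On the structure of all minimum cuts in a network and applications. *Mathematical Programming Study* 13, 1980.

[9] E. J. Kim, S. Kratsch, Ma. Pilipczuk, M. Wahlström. Flow-augmentation II: Undirected graphs. *ACM Transactions on Algorithms* 20(2), 2024. arXiv:2007.09018.

[10] J. Hopcroft, R. Tarjan. Algorithm 447: Efficient algorithms for graph manipulation. *Communications of the ACM* 16(6), 1973.
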